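\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left\{#1\right\}}
\newcommand{\va}{{\mathbf{Var}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The phase transition for multi-source invasion percolation]
{A short proof of the phase transition for multi-source invasion percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35; Secondary: 60C05, 05C80, 60G42}

\begin{abstract}
Invasion percolation from $k$ sources splits the randomly-weighted complete graph $K_n$ into $k$ trees. With high probability the largest of them has $n-o(n)$ vertices if $k/n^{1/3}\to0$ (Logan, Molloy and Pra{\l}at), and $o(n)$ vertices if $k/n^{1/3}\to\infty$ (Addario-Berry and Barrett). We give a short, self-contained proof of both statements, with error bounds valid for all $k$ and $n$.

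The main observation concerns Kruskal's algorithm. Divide the sum of the squared tree sizes by the square of the number of vertices already joined to a source: this ratio, truncated at $1/9$, is a supermartingale. The rest of the proof consists of an urn identity and a second moment estimate for a subcritical random graph.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fix integers $1\le k\le n$, and give the edges of the complete graph $K_n$ on $[n]=\{1,\ldots,n\}$ independent Uniform$[0,1]$ weights. Call the vertices in $[k]$ {\em sources}. {\em Invasion percolation} from the sources is the following procedure.
\begin{itemize}
\item Initially the invaded set is $S=[k]$.
\item While $S\ne[n]$, select the lightest edge with exactly one endpoint in $S$, and add its other endpoint to $S$.
\end{itemize}
The $n-k$ selected edges form a spanning forest $F(K_n,[k])$ with one tree for each source. We write $M_{n,k}$ for the number of vertices in its largest tree.

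The process goes back to Chandler, Koplik, Lerman and Willemsen \cite{CKLW} and to Wilkinson and Willemsen \cite{WW}. For $k=1$ it is Prim's algorithm \cite{Prim} for the minimum spanning tree. Logan, Molloy and Pra{\l}at \cite{LMP} studied the sizes of the trees for general $k$, in the language of a constrained random graph process. They showed that one tree takes almost every vertex when $k\ll n^{1/3}$, and that all trees have sublinear size when $k\gg n^{1/3}(\log n)^{4/3}(\log\log n)^{1/3}$. Addario-Berry and Barrett \cite{AB} removed the logarithmic factors, and so located the phase transition.

Our aim is to give an elementary proof of the resulting theorem, \cite[Theorem 1.1]{AB}. The proof yields it in the following quantitative form.

\begin{thm}\label{thm:main}
There is an absolute constant $A$ such that for all $1\le k\le n$,
\begin{equation}\label{eq:main}
1-A\Big(\frac{k^3}{n}\Big)^{1/4}\le \frac{\E{M_{n,k}}}{n}\le A\Big(\frac{n}{k^3}\Big)^{1/4}.
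\end{equation}
In particular, the following hold for any sequence of integers $k(n)\in[n]$.
\begin{itemize}
\item $M_{n,k(n)}/n\to1$ in probability whenever $k(n)/n^{1/3}\to0$.
\item $M_{n,k(n)}/n\to0$ in probability whenever $k(n)/n^{1/3}\to\infty$.
\end{itemize}
\end{thm}

\noindent{\bf Remarks.}

\smallskip
\noindent$\star$ The proof of the second limit in \cite{AB} analyzes how the sources fragment the components of the critical random graph. It draws on Aldous's limit theorem for these components \cite{Ald97}, their kernel decomposition, the line-breaking construction of the continuum random tree \cite{Ald91}, and results on the minimum spanning tree from \cite{ABGM,AS}. The first limit is quoted there from \cite{LMP}, where it is proved by following the giant component through the supercritical phase. We use none of these results. Beyond basic probability, we need only Cayley's formula and Stirling's formula.

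\smallskip
\noindent$\star$ Several of our ideas come from the earlier work. Both \cite{AB} and \cite{LMP} couple the process with the Erd\H{o}s--R\'enyi random graph as we do. Logan, Molloy and Pra{\l}at explain the threshold by comparing the size of a single component with the total size of the source components. They also use the subcritical susceptibility, and the urn identity in Lemma~\ref{lem:sub} is the one behind their rich-get-richer process \cite[Section 5.1]{LMP}. Tracking the sum of squared component sizes is a standard device for the multiplicative coalescent \cite{Ald97}. The ingredient we believe to be new is the supermartingale of Lemma~\ref{lem:super}, which makes any study of the critical and supercritical phases unnecessary.

\smallskip
\noindent$\star$ We do not claim that the exponents in \eqref{eq:main} are optimal. For $k$ far from $n^{1/3}$, the high-probability bounds on $M_{n,k}$ in \cite{LMP} are sharper.

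\subsection{Overview of the rest of the paper}
Section~\ref{sec:main} recalls the description of the forest by Kruskal's algorithm, and deduces Theorem~\ref{thm:main} from two propositions. The first, Proposition~\ref{prop:compare}, bounds $M_{n,k}$ from both sides in terms of the random graph $G(n,p)$ at a single, arbitrary value of $p$. It is proved in Section~\ref{sec:compare}. The second, Proposition~\ref{prop:gnp}, collects routine estimates for $G(n,p)$ with $p<1/n$, and is proved in Section~\ref{sec:gnp}. Section~\ref{sec:conc} comments on the scope of the method.

\section{\bf The proof of Theorem~\ref{thm:main}, given two propositions}\label{sec:main}

From now on $k$ and $n$ are fixed and $M=M_{n,k}$. We work on the almost sure event that the weights are distinct, and we identify trees and components with their vertex sets.

\subsection{Invasion percolation and Kruskal's algorithm}
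Call a spanning forest $F$ of $K_n$ {\em separating} if no tree of $F$ contains two sources. A tree is {\em rooted} if it contains a source, and {\em free} otherwise. An edge $e$ is {\em admissible} for $F$ if its endpoints lie in different trees of $F$, at least one of which is free. In that case $F+e$ is again a separating forest.

Let $m=\binom n2$, and let $e(1),\ldots,e(m)$ be the edges of $K_n$ from lightest to heaviest. Kruskal's algorithm \cite{Kru}, with sources, starts from the edgeless forest $F_0$ and sets
\[
F_i=\begin{cases}
F_{i-1}+e(i)&\text{if $e(i)$ is admissible for $F_{i-1}$,}\\
F_{i-1}&\text{otherwise.}
\end{cases}
\]
Its output is $F_m=F(K_n,[k])$. Indeed, suppose that invasion percolation selects $e(i)=uv$ when the invaded set is $S$, with $u\in S$ and $v\notin S$. No lighter edge leaves $S$, so the tree of $F_{i-1}$ containing $v$ is disjoint from $S$. This tree is therefore free and does not contain $u$, so $e(i)$ is admissible. Thus $F_m$ contains the $n-k$ selected edges. It has no others, since it has at least $k$ trees.

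\subsection{The subcritical random graph and the proof of Theorem~\ref{thm:main}}
For $p\in[0,1]$, let $G(n,p)$ be the graph on $[n]$ formed by the edges of weight at most $p$, and let $C(v)$ be its component containing $v$. Set
\[
L_p=\max_{v\in[n]}|C(v)|,\qquad
R_p=|C(1)\cup\dots\cup C(k)|,\qquad
Z_p=\sum_{v\in[n]}|C(v)|.
\]
Note that $Z_p$ is the sum of the squares of the component sizes.

\begin{prop}\label{prop:compare}
For every $p\in[0,1]$,
\begin{align}
\E{1-M/n}&\le \E{\min(R_p/L_p,\,1)},\label{eq:few}\\
\E{(M/n)^2}&\le \E{\min(9Z_p/R_p^2,\,1)}.\label{eq:many}
\end{align}
\end{prop}

\begin{prop}\label{prop:gnp}
There is an absolute constant $c\in(0,1)$ such that the following hold whenever $0<\eps\le1/4$ and $p=(1-\eps)/n$.
\begin{enumerate}
\item[(a)] $\E{R_p}\le k/\eps$ and $\E{Z_p}\le n/\eps$.
\item[(b)] $\p{L_p<\eps^{-2}}\le 1/(c^2\eps^3n)$.
\item[(c)] If $k\ge\eps^2n$, then $\p{R_p<c\eps n}\le 1/(c^2\eps^3n)$.
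\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take $\eps=\frac14(kn)^{-1/4}$. By \eqref{eq:few}, (a) and (b),
\[
\E{1-M/n}\le\p{L_p<\eps^{-2}}+\eps^2\,\E{R_p}
\le\frac1{c^2\eps^3n}+k\eps
\le\frac{65}{c^2}\Big(\frac{k^3}{n}\Big)^{1/4}.
\]
Next take $\eps=\frac14(k/n)^{1/2}$. By \eqref{eq:many}, (a) and (c),
\[
\E{(M/n)^2}\le\p{R_p<c\eps n}+\frac{9\,\E{Z_p}}{(c\eps n)^2}
\le\frac{10}{c^2\eps^3n}
=\frac{640}{c^2}\Big(\frac{n}{k^3}\Big)^{1/2}.
\]
Since $\E{M}^2\le\E{M^2}$, these bounds give \eqref{eq:main}. The two limits follow from Markov's inequality, applied to $1-M/n$ and to $M/n$.
\end{proof}

\section{\bf Proof of Proposition~\ref{prop:compare}}\label{sec:compare}

We first show how to compare the forest at weight $p$ with the final forest by examining the addition of a single edge. We then apply this comparison twice, to obtain \eqref{eq:few} and \eqref{eq:many}.

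\subsection{Step 1: reducing to the addition of one edge}
An edge which is not admissible cannot become admissible as the forest grows. Moreover, $e(i)$ is not admissible for $F_i$, whether or not it was added. Hence
\begin{equation}\label{eq:old}
\text{none of $e(1),\ldots,e(i)$ is admissible for $F_i$.}
\end{equation}

For a separating forest $F$, let $R(F)$ be the total size of its rooted trees, and let $Z(F)$ be the sum of the squared sizes of all its trees. Let $I$ be the number of edges of $G(n,p)$. Then $F_I$ is a subgraph of $G(n,p)$, and by \eqref{eq:old} no edge of $G(n,p)$ leaves a free tree of $F_I$. So the free trees of $F_I$ are exactly the components of $G(n,p)$ that contain no source, and
\begin{equation}\label{eq:couple}
R(F_I)=R_p,\qquad Z(F_I)\le Z_p.
\end{equation}

For a real function $f$ on separating forests, define
\[
Df(F)=\sum_{e\text{ admissible for }F}\big(f(F+e)-f(F)\big).
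\]

\begin{lem}\label{lem:drift}
If $Df(F)\le0$ for every separating forest $F$, then $\E{f(F_m)}\le\E{f(F_I)}$.
\end{lem}
\begin{proof}
Let $0\le i<m$. Given $e(1),\ldots,e(i)$, the edge $e(i+1)$ is uniform among the other $m-i$ edges. By \eqref{eq:old}, these include all the edges admissible for $F_i$. Therefore
\[
\E{f(F_{i+1})-f(F_i)\mid e(1),\ldots,e(i)}=\frac{Df(F_i)}{m-i}\le0,
\]
and so $\E{f(F_m)}\le\E{f(F_i)}$ for all $0\le i\le m$. The forests $F_0,\ldots,F_m$ depend only on the ordering of the edges. This ordering is independent of the sorted list of weights, and hence of $I$. Averaging over $i$ according to the law of $I$ gives the result.
\end{proof}

\subsection{Step 2: a submartingale, and the proof of \eqref{eq:few}}
For a separating forest $F$ and a vertex $v$, let $T_v$ be the tree containing $v$, and let $W_v$ be the union of $T_v$ with all the rooted trees. Put
\[
\Psi_v(F)=\frac{|T_v|}{|W_v|},\qquad \Psi(F)=\max_{v\in[n]}\Psi_v(F).
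\]

\begin{lem}\label{lem:sub}
$D\Psi(F)\ge0$ for every separating forest $F$.
\end{lem}
\begin{proof}
Choose $v$ with $\Psi(F)=\Psi_v(F)$, so that $D\Psi(F)\ge D\Psi_v(F)$. Write $t=|T_v|$ and $w=|W_v|$. An admissible edge with both or neither of its endpoints in $W_v$ leaves $W_v$ unchanged, so it cannot decrease $\Psi_v$.

Every other admissible edge joins $W_v$ to a free tree outside $W_v$. Fix such a tree, of size $b$. All $bw$ edges between it and $W_v$ are admissible. Each of them increases $|W_v|$ by $b$, and exactly $bt$ of them also increase $|T_v|$ by $b$. Their total contribution to $D\Psi_v(F)$ is
\[
\frac{bw\cdot t+bt\cdot b}{w+b}-bw\cdot\frac tw=0.\qedhere
\]
\end{proof}

All trees of $F_m$ are rooted, so $\Psi(F_m)=M/n$. Lemma~\ref{lem:drift} with $f=1-\Psi$ thus gives $\E{1-M/n}\le\E{1-\Psi(F_I)}$. If $L_p>R_p$, then a largest component of $G(n,p)$ contains no source. It is then a free tree of $F_I$, so
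\[
1-\Psi(F_I)\le \frac{R_p}{L_p+R_p}\le\frac{R_p}{L_p}.
\]
Since $1-\Psi(F_I)\le1$ in any case, \eqref{eq:few} follows.

\subsection{Step 3: a supermartingale, and the proof of \eqref{eq:many}}
Put
\[
\Phi(F)=\frac{Z(F)}{R(F)^2}.
\]
Mergers between free trees increase $\Phi$. The next lemma shows that when $\Phi$ is small, this is outweighed by the growth of the denominator as free trees join rooted ones.

\begin{lem}\label{lem:super}
If $F$ is a separating forest with $\Phi(F)\le1/9$, then $D\Phi(F)\le0$.
\end{lem}
\begin{proof}
Write $R=R(F)$ and $Z=Z(F)$. Let $a_1,\ldots,a_k$ be the sizes of the rooted trees, let $b_1,\ldots,b_\ell$ be those of the free trees, and put $B=\sum_jb_j^2$. Then $\sum_ia_i=R$ and $\sum_ia_i^2=Z-B$. Also, $b_j^2\le Z\le R^2/9$, so
\begin{equation}\label{eq:small}
(R+b_j)^2\le (4R/3)^2\le 2R^2\qquad\text{for all }j.
\end{equation}

There are $b_jb_{j'}$ edges between the free trees $j$ and $j'$. Each increases $Z$ by $2b_jb_{j'}$ and leaves $R$ unchanged. So the edges between free trees contribute
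\[
\sum_{j<j'}\frac{2b_j^2b_{j'}^2}{R^2}\le\frac{B^2}{R^2}
\]
to $D\Phi(F)$.

There are $a_ib_j$ edges between the rooted tree $i$ and the free tree $j$. Each changes $\Phi$ by
\[
\frac{Z+2a_ib_j}{(R+b_j)^2}-\frac{Z}{R^2}
=\frac{2a_ib_j-Z(2Rb_j+b_j^2)/R^2}{(R+b_j)^2}
\le\frac{2b_j(a_i-Z/R)}{(R+b_j)^2}.
\]
Now $\sum_ia_i(a_i-Z/R)=-B$. Hence, by \eqref{eq:small}, the edges between rooted and free trees contribute at most
\[
-B\sum_j\frac{2b_j^2}{(R+b_j)^2}\le-\frac{B^2}{R^2}.
\]
There are no other admissible edges, so $D\Phi(F)\le0$.
\end{proof}

Let $f=\min(9\Phi,1)$. If $f(F)=1$, then $Df(F)\le0$ because $f\le1$. Otherwise $f(F)=9\Phi(F)$, and since $f\le9\Phi$, Lemma~\ref{lem:super} gives $Df(F)\le9D\Phi(F)\le0$. So Lemma~\ref{lem:drift} applies to $f$. As $R(F_m)=n$, we have $(M/n)^2\le\Phi(F_m)\le1$. Using \eqref{eq:couple}, we obtain
\begin{equation}\label{eq:chain}
\E{(M/n)^2}\le\E{\Phi(F_m)}\le\E{f(F_m)}\le\E{f(F_I)}\le\E{\min(9Z_p/R_p^2,1)}.
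\end{equation}
This proves \eqref{eq:many}, and with it Proposition~\ref{prop:compare}.\qed

\section{\bf Proof of Proposition~\ref{prop:gnp}}\label{sec:gnp}

The arguments of this section are standard. Counting tree components goes back to Erd\H{o}s and R\'enyi \cite{ER}. For second moment arguments of the kind used here, see \cite{BCHSS} and \cite[Chapters 4 and 5]{vdH}.

\subsection{Step 1: upper bounds on means and variances}
The expected number of paths of length $j$ from a vertex $v$ in $G(n,p)$ is at most $(np)^j$. Thus $\E{|C(v)|}\le\sum_{j\ge0}(1-\eps)^j=1/\eps$, which gives (a).

Let $\cA$ be a family of subsets of $[n]$ that is closed under taking supersets, and let $N$ be the number of vertices $v$ with $C(v)\in\cA$. Suppose that $u\in S\subset[n]$ and $v\notin S$. The event $\{C(u)=S\}$ depends only on the edges meeting $S$. On this event, $C(v)$ is the component of $v$ in $G(n,p)-S$. The latter component is independent of the edges meeting $S$, and is always contained in $C(v)$. So $\p{C(v)\in\cA\mid C(u)=S}\le\p{C(v)\in\cA}$. Summing over $S\in\cA$ shows that for all $u,v\in[n]$,
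\[
\p{C(u)\in\cA,\,C(v)\in\cA}\le\p{v\in C(u)}+\p{C(u)\in\cA}\p{C(v)\in\cA}.
\]
Summing over $u$ and $v$, we get
\begin{equation}\label{eq:var}
\va(N)\le\E{Z_p}\le n/\eps.
\end{equation}

\subsection{Step 2: counting tree components}
Since $c<1$, the bounds in (b) and (c) are trivial if $\eps^3n<1$. So assume that $\eps^3n\ge1$. Let $V$ be the number of vertices $v$ with $|C(v)|\ge\eps^{-2}$.

Fix an integer $s\in[\eps^{-2},2\eps^{-2}]$, and note that $s\le2\eps n$. A set of $s$ vertices carries $s^{s-2}$ spanning trees, by Cayley's formula, and meets at most $\sum_{i=0}^{s-1}(n-i)$ edges of $K_n$. So the expected number $\mu_s$ of vertices in components of size $s$ satisfies
\[
\mu_s\ge s\binom ns s^{s-2}p^{s-1}\prod_{i=0}^{s-1}(1-p)^{n-i}
=\frac{s^{s-1}}{p\,s!}\prod_{i=0}^{s-1}x_i(1-p)^{n-i},
\]
where $x_i=(n-i)p\in[1-3\eps,1]\subset[1/4,1]$. We have $p\le1/n\le\eps^3$, so $\log(1-p)\ge-p-p^2$. Together with $\log x\ge1-1/x$, this gives
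\[
\log\big(x_i(1-p)^{n-i}\big)\ge1-\frac1{x_i}-x_i-p
=-1-\frac{(1-x_i)^2}{x_i}-p\ge-1-37\eps^2.
\]
The product over $i$ is therefore at least $e^{-s-74}$. Stirling's bound $s!\le e\,s^{s+1/2}e^{-s}$ now yields $\mu_s\ge e^{-75}ns^{-3/2}\ge e^{-75}2^{-3/2}\eps^3n$. There are at least $\eps^{-2}/2$ choices of $s$, so with $c=e^{-75}2^{-9/2}$ we have
\begin{equation}\label{eq:meanV}
\E{V}\ge4c\eps n.
\end{equation}

By symmetry, $\E{R_p}$ is unchanged if the sources are replaced by a uniformly random $k$-element subset of $[n]$, independent of $G(n,p)$. If $k\ge\eps^2n$, then such a subset misses a given component of size $s\ge\eps^{-2}$ with probability at most $(1-s/n)^k\le e^{-1}<1/2$. Thus
\begin{equation}\label{eq:meanR}
\E{R_p}\ge\tfrac12\,\E{V}\ge2c\eps n\qquad\text{if }k\ge\eps^2n.
\end{equation}

\subsection{Step 3: Chebyshev's inequality}
Both $V$ and $R_p$ are variables $N$ of the form considered in Step 1. For $V$, take $\cA$ to be the family of sets of size at least $\eps^{-2}$. For $R_p$, take the family of sets that meet $[k]$. Whenever $\E{N}\ge2c\eps n$, Chebyshev's inequality and \eqref{eq:var} give
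\[
\p{N<c\eps n}\le\frac{n/\eps}{(c\eps n)^2}=\frac1{c^2\eps^3n}.
\]
Since $L_p<\eps^{-2}$ means that $V=0$, part (b) follows from \eqref{eq:meanV}. Part (c) follows from \eqref{eq:meanR}.\qed

\section{\bf Conclusion}\label{sec:conc}

The argument controls slightly more than the largest tree. The quantity $\E{\Phi(F_m)}$ in \eqref{eq:chain} is the probability that two independent uniform vertices are invaded from the same source. The proof of Theorem~\ref{thm:main} therefore shows that this probability is $O\big((n/k^3)^{1/2}\big)$, uniformly in $1\le k\le n$.

Two questions raised in \cite{AB} are not addressed here. One is whether the rescaled tree sizes converge in distribution when $k/n^{1/3}$ has a positive finite limit. The other is whether the same transition occurs on other high-dimensional graphs, such as the hypercube. For the latter, estimates in the spirit of Proposition~\ref{prop:gnp} are known under the triangle condition \cite{BCHSS}. However, Lemmas~\ref{lem:sub} and~\ref{lem:super} use that two trees of sizes $a$ and $b$ are joined by exactly $ab$ edges, and an extension along these lines would need an approximate substitute for this fact.

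\end{document}
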